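# Hyperkähler abelianization without equivariant integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausel and Proudfoot expressed the rationalized circle-equivariant cohomology ring of a hyperkähler quotient in terms of the quotient by a maximal torus. Their proof builds an integration theory for noncompact circle manifolds and then establishes an integration formula. We give a one-page proof that needs neither. Multiplication by their class $e$ factors as a restriction map, followed by an injection, followed by the transpose of the same restriction map. So when restriction is onto, its kernel is the annihilator of $e$.

## 1. Introduction

### The theorem

Cohomology has rational coefficients. Write $S=S^1$, $H_S^*(\mathrm{pt})=\mathbb Q[x]$, $K=\mathbb Q(x)$, and
$$\widehat H(-)=H_S^*(-)\otimes_{\mathbb Q[x]}K .$$

The setting is that of [HP, §2]. A compact Lie group $G$ acts on a hyperkähler manifold $X$ with hyperkähler moment map
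$$\mu_G=(\mu_{\mathbb R},\mu_{\mathbb C}):X\to\mathfrak g^*\oplus\mathfrak g^*_{\mathbb C},$$
where $\mu_{\mathbb C}$ is holomorphic for the complex structure $I$. The circle $S$ acts on $X$, preserves $I$ and commutes with $G$. The map $\mu_{\mathbb R}$ is $S$-invariant, and $\mu_{\mathbb C}$ has $S$-weight one.

Let $T\subseteq G$ be a maximal torus, $W=N(T)/T$ the Weyl group, and $\Delta=\Delta^+\sqcup\Delta^-$ the set of roots. Composing $\mu_G$ with the projection $\mathrm{pr}:\mathfrak g^*\to\mathfrak t^*$ and its complexification gives $\mu_T$. Fix a $G$-invariant $\xi\in\mathfrak g^*$ such that $(\xi,0)$ and $(\mathrm{pr}\,\xi,0)$ are regular values of $\mu_G$ and $\mu_T$. Put
$$Y=\mu_G^{-1}(\xi,0)\ \subseteq\ P=\mu_T^{-1}(\mathrm{pr}\,\xi,0),\qquad X/\!\!/\!\!/\!\!/G=Y/G,\qquad X/\!\!/\!\!/\!\!/T=P/T .$$

By regularity, $G$ acts on $Y$ and $T$ acts on $P$ with finite stabilizers. We may therefore identify $H_S^*(Y/G)=H^*_{S\times G}(Y)$ and $H_S^*(P/T)=H^*_{S\times T}(P)$, and likewise for invariant submanifolds and pairs. Restriction from $X$ gives the Kirwan maps
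$$\kappa_G:H^*_{S\times G}(X)\to H_S^*(X/\!\!/\!\!/\!\!/G),\qquad \kappa_T:H^*_{S\times T}(X)\to H_S^*(X/\!\!/\!\!/\!\!/T).$$
In $H^*_{S\times T}(\mathrm{pt})$ define
$$b=\prod_{\alpha\in\Delta^+}\alpha,\qquad e'=\prod_{\alpha\in\Delta^-}\alpha\,\prod_{\alpha\in\Delta}(x-\alpha),\qquad e=be'=\prod_{\alpha\in\Delta}\alpha(x-\alpha).$$

**Theorem 1** (Hausel–Proudfoot [HP, Theorem 2.3]). *Suppose that the $S$-fixed set of $X/\!\!/\!\!/\!\!/T$ is compact and that $\hat\kappa_G=\kappa_G\otimes K$ is surjective. Then there are isomorphisms of $K$-algebras*
$$\widehat H(X/\!\!/\!\!/\!\!/G)\ \cong\ \frac{\widehat H(X/\!\!/\!\!/\!\!/T)^W}{\operatorname{ann}(e)}\ \cong\ \left(\frac{\widehat H(X/\!\!/\!\!/\!\!/T)}{\operatorname{ann}(e')}\right)^{W}.$$

Each annihilator is taken in the ring written above it. In [HP] both quotients are assumed *circle compact*, meaning oriented with compact oriented fixed set. This includes our compactness hypothesis. We allow $G$ to be disconnected and the quotients to be orbifolds.

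### Previous proofs

The model for Theorem 1 is Martin's theorem on compact symplectic quotients [M], which he deduced from an integration formula. Related results in geometric invariant theory are due to Ellingsrud–Strømme [ES] and Brion [Bri]. Jeffrey, Mare and Woolf gave another proof of Martin's theorem [JMW]. Harada and Landweber [HL] streamlined Martin's argument and extended it to $K$-theory, replacing his integration formula by an analysis of Gysin maps and Weyl anti-invariants. They work with compact symplectic quotients and explicitly leave the hyperkähler case aside.

The only earlier proof of Theorem 1 that I know is that of [HP], also presented in [P, Chapter 4]. (I have not been able to consult the recent preprint [KMV] on abelianization.) To handle noncompactness, that proof does the following.

1. It inverts the normal Euler classes of fixed sets and uses them to define integrals.
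2. It proves that these integrals are compatible with Gysin maps and give perfect pairings.
3. It defines pushforwards along arbitrary equivariant maps by adjunction.
4. It proves a formula comparing integrals over the two quotients.
5. It derives the two isomorphisms by separate arguments with the pairings on $Y/G$, $Y/T$ and $P/T$.

### What is new

The contribution of this note is a proof that uses none of these five steps. Put
$$M=P/T=X/\!\!/\!\!/\!\!/T,\qquad Z=Y/T\subseteq M .$$
The idea is to localize the *pair* $(M,M\smallsetminus Z)$ instead of the Gysin map of $Z\subseteq M$. A Gysin map commutes with restriction to fixed points only after correction by Euler classes, and the integration theory keeps track of these corrections. But $H_S^*(M,M\smallsetminus Z)\to H^*_S(M)$ is a pullback, so it commutes with restriction automatically. On the compact fixed set it is the transpose of a restriction map. Both isomorphisms then follow from one factorization, formula (3) below.

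The space $Z$, its description as a zero locus, and the flag bundle identity in Step 1 come from [M] and [HP]. We reprove what we need. Avoiding an integration formula by studying the Thom map and its Weyl signs is in the spirit of [Bri] and [HL].

As a by-product, the non-rationalized theorem [HP, Theorem 2.4] holds without its assumption that $X/\!\!/\!\!/\!\!/T$ is equivariantly formal (Corollary 2).

## 2. Four textbook facts

The proof in [HP] also rests on these facts, with (D) in its absolute form.

**(A) Reduction to the torus** [Hs, Ch. III]. For an $S\times G$-manifold $U$, pullback identifies $H^*_{S\times G}(U)$ with $H^*_{S\times T}(U)^W$. The disconnected case follows from the case of the identity component $G^0$ by taking $G/G^0$-invariants. We also use the classical fact that $\chi(G^0/T)$, the order of the Weyl group of $G^0$, is nonzero.

**(B) Thom isomorphism** [AB, §2]. Let a torus $L$ act on a manifold $U$, and let $E$ be an oriented real representation of $L$. Let $s:U\to E$ be a smooth equivariant map with regular value $0$, and put $U_0=s^{-1}(0)$. Multiplication by the pullback of the Thom class of $E$ gives a natural isomorphism
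$$\Phi:H_L^*(U_0)\to H_L^*(U,U\smallsetminus U_0),$$
which changes sign with the orientation of $E$. For $a\in H^*_L(U)$, the image of $\Phi(a|_{U_0})$ in $H_L^*(U)$ is $a$ times the Euler class of $E$.

**(C) Localization** [AP, Ch. 3]. For an $S$-manifold or orbifold $U$, restriction is an isomorphism
$$\widehat H(U)\cong \widehat H(U^S)=H^*(U^S)\otimes_{\mathbb Q}K .$$
Compactness is not needed, because $H_S^*(U,U^S)=H^*(U/S,U^S)$ vanishes in degrees above $\dim U$ and so is killed by a power of $x$. By the five lemma, the same holds for a pair $(U,U')$ with $U'$ open and invariant.

**(D) Poincaré–Lefschetz duality** [Br1, §VI.8]. Let $F$ be a closed oriented manifold, whose components may have different dimensions, and let $C\subseteq F$ be a closed submanifold. Write $\vee$ for the dual vector space. There are isomorphisms
$$H^*(F,F\smallsetminus C)\cong H^*(C)^\vee,\qquad H^*(F)\cong H^*(F)^\vee,$$
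natural under orientation-preserving diffeomorphisms of $(F,C)$. They turn $H^*(F,F\smallsetminus C)\to H^*(F)$ into the transpose of the restriction $H^*(F)\to H^*(C)$. This is ordinary Poincaré duality for $F$ and for a tubular neighbourhood of $C$. It holds equally for oriented orbifolds, which are rational homology manifolds [Br2, §V.9].

## 3. Proof of Theorem 1

Consider the two $W$-equivariant pullback maps
$$r:H_S^*(M)\to H_S^*(Z),\qquad j:H_S^*(M,M\smallsetminus Z)\to H_S^*(M).$$
We keep the names of all maps after tensoring with $K$. Both this operation and taking $W$-invariants are exact, and they commute.

By (A), $H_S^*(Z)^W=H_S^*(X/\!\!/\!\!/\!\!/G)$. Restriction from $X$ to $Y$ passes through $P$, so $\hat\kappa_G$ factors through the algebra homomorphism
$$r:\widehat H(M)^W\longrightarrow \widehat H(Z)^W=\widehat H(X/\!\!/\!\!/\!\!/G).\tag{1}$$
Hence (1) is onto, and it remains to find its kernel.

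**Step 1. Multiplication by $b$ is injective on $\widehat H(Z)^W$.**

The map of Borel constructions $\pi:Y_{S\times T}\to Y_{S\times G^0}$ is a bundle with compact fibre $G^0/T$. Its vertical tangent bundle is associated with $\mathfrak g/\mathfrak t$, so when oriented by $\Delta^+$ it has Euler class $b$. By (A), every $W$-invariant class has the form $\pi^*c$. Ordinary integration along the fibre sends $b\,\pi^*c$ to $\chi(G^0/T)\,c$. So $b\,\pi^*c=0$ forces $c=0$.

**Step 2. Multiplication by $e'$ and by $e$ factors through $r$.**

Let $V=\ker(\mathrm{pr})\subseteq\mathfrak g^*$ and $E=V\oplus V_{\mathbb C}$, where $S$ acts trivially on $V$ and with weight one on $V_{\mathbb C}$. The map
$$s=\mu_G-(\xi,0):P\to E$$
is $S\times N(T)$-equivariant and has zero set $Y$. Zero is a regular value, because at $y\in Y$ the map $d\mu_G$ is onto and $T_yP=(d\mu_G)^{-1}(E)$.

Orient $V$ by $V\cong\bigoplus_{\alpha\in\Delta^-}\mathbb C_\alpha$. The complex representation $V_{\mathbb C}$ has weights $x-\alpha$ for $\alpha\in\Delta$. So $E$ has Euler class $e'$, and (B) with $L=S\times T$ gives an isomorphism $\Phi:H_S^*(Z)\to H_S^*(M,M\smallsetminus Z)$ such that
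$$e'a=j\,\Phi\big(r(a)\big),\qquad ea=j\,\Phi\big(b\,r(a)\big)\qquad\text{for all }a\in H^*_S(M).\tag{2}$$
The second identity is the first applied to $ba$.

A representative of $w\in W$ multiplies the orientation of $V$ by a sign $\varepsilon(w)$, and it preserves the complex orientation of $V_{\mathbb C}$. Up to a fixed sign, $b$ is the Euler class of $V$. By naturality,
$$wb=\varepsilon(w)b,\qquad we'=\varepsilon(w)e',\qquad w\Phi(c)=\varepsilon(w)\Phi(wc).$$
Thus the map $c\mapsto\Phi(bc)$ is $W$-equivariant.

**Step 3. The map $j$ is injective on $\widehat H(M,M\smallsetminus Z)^W$.**

Let $F=M^S$ and $C=Z^S=F\cap Z$. The group $S\times W$ acts holomorphically on $M$ for the complex structure induced by $I$. So $F$ is compact and complex, and $W$ preserves its orientation. By (C), restriction to fixed points identifies the rationalized maps $j$ and $r$ with
$$H^*(F,F\smallsetminus C)\otimes K\to H^*(F)\otimes K\qquad\text{and}\qquad H^*(F)\otimes K\to H^*(C)\otimes K .$$
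By (D), $j$ is therefore the transpose of $r$, compatibly with $W$.

An invariant element of $\ker j$ is thus an invariant linear functional on $\widehat H(Z)$ that vanishes on the image of $r$. Since (1) is onto, it vanishes on $\widehat H(Z)^W$. By averaging over $W$, it is zero.

**Conclusion.** By Step 2, multiplication by $e$ on $\widehat H(M)^W$ is the composite
$$\widehat H(M)^W\xrightarrow{\ r\ }\widehat H(Z)^W\xrightarrow{\ c\,\mapsto\,\Phi(bc)\ }\widehat H(M,M\smallsetminus Z)^W\xrightarrow{\ j\ }\widehat H(M)^W.\tag{3}$$
The second arrow is injective by Step 1, and the third by Step 3. So for $a\in\widehat H(M)^W$,
$$r(a)=0\ \Longrightarrow\ e'a=0\ \Longrightarrow\ ea=0\ \Longrightarrow\ r(a)=0,\tag{4}$$
by (2), by $e=be'$, and by (3), respectively.

The kernel of the surjection (1) is therefore $\operatorname{ann}(e)$, which gives the first isomorphism. The kernel also equals $\widehat H(M)^W\cap\operatorname{ann}(e')$. The ideal $\operatorname{ann}(e')$ is $W$-stable because $we'=\pm e'$, so exactness of $W$-invariants gives the second isomorphism. ∎

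## 4. The non-rationalized theorem

**Corollary 2.** *In addition to the hypotheses of Theorem 1, suppose that $H_S^*(X/\!\!/\!\!/\!\!/G)$ is torsion-free over $\mathbb Q[x]$. Then*
$$\operatorname{Im}\kappa_G\ \cong\ \frac{(\operatorname{Im}\kappa_T)^W}{\operatorname{ann}(e)}\ \cong\ \left(\frac{\operatorname{Im}\kappa_T}{\operatorname{ann}(e')}\right)^W.$$

This contains [HP, Theorem 2.4], where the equivariant cohomology of both quotients is assumed free over $\mathbb Q[x]$.

*Proof.* The implications (4) also hold for $a\in H_S^*(M)^W$. The first two do not use rationalization. For the third, $ea=0$ implies that $r(a)$ vanishes after tensoring with $K$. So $r(a)$ is a torsion element of $H_S^*(X/\!\!/\!\!/\!\!/G)$, and hence is zero.

Let $R=\operatorname{Im}\kappa_T$. By (A) and averaging, $R^W$ is the image of $H^*_{S\times G}(X)$, so $r(R^W)=\operatorname{Im}\kappa_G$. By (4), the kernel of $r$ on $R^W$ is $R^W\cap\operatorname{ann}(e)=R^W\cap\operatorname{ann}(e')$. Both isomorphisms follow as before. ∎

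## References

[AB] M. F. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984), 1–28.

[AP] C. Allday and V. Puppe, *Cohomological Methods in Transformation Groups*, Cambridge University Press, 1993.

[Br1] G. E. Bredon, *Topology and Geometry*, Graduate Texts in Mathematics 139, Springer, 1993.

[Br2] G. E. Bredon, *Sheaf Theory*, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

[Bri] M. Brion, *Cohomologie équivariante des points semi-stables*, J. Reine Angew. Math. 421 (1991), 125–140.

[ES] G. Ellingsrud and S. A. Strømme, *On the Chow ring of a geometric quotient*, Ann. of Math. 130 (1989), 159–187.

[HL] M. Harada and G. D. Landweber, *The K-theory of abelian versus nonabelian symplectic quotients*, arXiv:math/0601294.

[HP] T. Hausel and N. Proudfoot, *Abelianization for hyperkähler quotients*, Topology 44 (2005), 231–248; arXiv:math/0310141. Theorem numbers refer to the arXiv version.

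[Hs] W.-Y. Hsiang, *Cohomology Theory of Topological Transformation Groups*, Springer, 1975.

[JMW] L. C. Jeffrey, A.-L. Mare and J. M. Woolf, *The Kirwan map, equivariant Kirwan maps, and their kernels*, J. Reine Angew. Math. 589 (2005), 105–127.

[KMV] E. Kalashnikov, R. Moraru and F. Villacis, *Abelianization and moment maps*, arXiv:2610.42123.

[M] S. Martin, *Symplectic quotients by a nonabelian group and by its maximal torus*, arXiv:math/0001002.

[P] N. Proudfoot, *Hyperkähler analogues of Kähler quotients*, Ph.D. thesis, 2004; arXiv:math/0405233.
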